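\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\tree}{2^{<\omega}}
\newcommand{\treo}{\omega^{<\omega}}
\newcommand{\tri}{\trianglelefteq}
\newcommand{\trn}{\vartriangleleft}
\newcommand{\lex}{<_{lex}}
\newcommand{\coc}{{}^{\frown}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The one-variable theorem for ATP]{A short proof of the one-variable theorem for the antichain tree property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahn, Kim, and Lee proved that every theory with the antichain tree property (ATP) has a witness of ATP in a single free variable. This note gives a short proof, which extracts the new witness from a minimal inconsistent finite subset of a tree. Only compactness and the existence of strongly indiscernible trees are used. The same lemma also yields the equivalence of $k$-ATP and ATP.
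\end{abstract}

\maketitle

\section{Introduction}

A tree property prescribes which instances of a formula, indexed by the nodes of a tree, are jointly consistent. In Shelah's tree property and in SOP$_2$, the paths are required to be consistent. While comparing SOP$_1$ with SOP$_2$, Ahn and Kim \cite{AK} isolated a property in which the antichains play this role.

\begin{dfn}[{\cite[Definition 4.1]{AK}}]\label{dfn:ATP}
A formula $\varphi(x;z)$ has the \emph{antichain tree property} (ATP), \emph{witnessed} by parameters $(a_\eta)_{\eta\in\tree}$, if
\begin{enumerate}
\item[(i)] $\{\varphi(x;a_\eta):\eta\in A\}$ is consistent whenever $A\subseteq\tree$ is an antichain, and
\item[(ii)] $\varphi(x;a_\eta)\wedge\varphi(x;a_\nu)$ is inconsistent whenever $\eta$ is a proper initial segment of $\nu$.
\end{enumerate}
A theory has ATP if one of its formulas does, and is NATP otherwise.
\end{dfn}

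All NTP$_2$ theories and all NSOP$_1$ theories are NATP \cite[Propositions 4.4 and 4.6]{AK}. The basic tool for showing that a given theory is NATP is the \emph{one-variable theorem} of Ahn, Kim, and Lee \cite[Theorem 3.17]{AKL}: if a theory has ATP, then some formula $\varphi(x;z)$ with $|x|=1$ has ATP. It is applied to valued fields in \cite{AKL}, and to further constructions in \cite{AKLL,KK}.

The only earlier proof that we know is the one in \cite{AKL}. It introduces an indiscernibility notion for antichains, establishes its modeling property, and derives a lifting lemma by a Ramsey class argument. It then defines collapsible families of universal antichains, proves two antichain-collapse lemmas for them, and combines these in a recursion over the maximal antichains of $2^{<n}$. The proof below needs none of this. It consists of a routine normalization of the witness (Lemma \ref{lem:shift}) and one minimal counterexample argument (Lemma \ref{lem:main}).

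Section \ref{sec:prelim} fixes notation and normalizes the witness. In Section \ref{sec:comb} we prove the one-variable theorem (Theorem \ref{thm:main}). We also recover, in a few lines each, two companion results of \cite{AKL}: formulas without ATP are closed under disjunction, and $k$-ATP implies ATP. No result of \cite{AKL} is assumed.

\section{Preliminaries and notations}\label{sec:prelim}

We work in a monster model of a complete theory $T$. The letters $x,y,z,w$ denote finite tuples of variables. In a partitioned formula, the variables before the semicolon are the free (object) variables, and those after it are reserved for parameters.

\begin{nota}
Let $\eta,\nu$ be nodes of $\tree$ or of $\treo$.
\begin{enumerate}
\item[(i)] We write $\eta\tri\nu$ if $\eta$ is an initial segment of $\nu$, $\eta\trn\nu$ if it is a proper one, and $\eta\perp\nu$ if the two nodes are incomparable. Chains and antichains are taken with respect to $\tri$.
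\item[(ii)] The longest common initial segment is $\eta\wedge\nu$, the lexicographic order is $\lex$, and concatenation is $\eta\coc\nu$. For a set $F$ of nodes, $\eta\coc F=\{\eta\coc\tau:\tau\in F\}$.
\item[(iii)] For finite tuples in $\treo$, $\bar\eta\sim_0\bar\nu$ means that they have the same quantifier-free type in the structure $(\treo;\tri,\lex,\wedge)$.
\item[(iv)] Given parameters $(a_\eta)$, we put $a_{\bar\eta}=(a_{\eta_1},\dots,a_{\eta_n})$ for $\bar\eta=(\eta_1,\dots,\eta_n)$, and $a_K=(a_\xi)_{\xi\in K}$ for a finite set $K$ of nodes.
\end{enumerate}
\end{nota}

\begin{dfn}[{\cite[Definition 3.19]{AKL}}]
For $k\ge2$, the definition of \emph{$k$-ATP} is obtained from Definition \ref{dfn:ATP} by replacing (ii) with the condition that $\{\varphi(x;a_\eta):\eta\in C\}$ is inconsistent for every chain $C$ of size $k$. Thus ATP is $2$-ATP.
\end{dfn}

By compactness, condition (i) need only be checked for finite antichains. The one result that we quote is the standard modeling property of strongly indiscernible trees, due to Takeuchi and Tsuboi \cite{TT}; see also \cite{KKS,Sco}.

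\begin{fact}\label{fact:modeling}
Let $(a_\eta)_{\eta\in\treo}$ be tuples of a fixed finite length. There are tuples $(c_\eta)_{\eta\in\treo}$ such that
\begin{enumerate}
\item[(a)] if $\bar\eta\sim_0\bar\nu$, then $c_{\bar\eta}\equiv c_{\bar\nu}$;
\item[(b)] if $\chi$ is a formula and $\models\chi(c_{\bar\eta})$, then $\models\chi(a_{\bar\nu})$ for some $\bar\nu\sim_0\bar\eta$.
\end{enumerate}
\end{fact}

Only the following consequence of indiscernibility will matter. It allows a node to be moved upwards, and the nodes above it to be moved further still, while the nodes incomparable with it stay fixed.

\begin{dfn}\label{dfn:shift}
A tree $(a_\eta)_{\eta\in\tree}$ is \emph{shiftable} if
\[
\bigl(a_K,\ a_\rho,\ (a_{\rho\coc\tau})_{\tau\in F}\bigr)\ \equiv\ \bigl(a_K,\ a_\mu,\ (a_{\nu\coc\tau})_{\tau\in F}\bigr)
\]
whenever $\rho\tri\mu\tri\nu$, $K$ is a finite set of nodes incomparable with $\rho$, and $F$ is a finite set of nonempty nodes.
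\end{dfn}

\begin{lemma}\label{lem:shift}
A formula with $k$-ATP has a shiftable witness of $k$-ATP.
\end{lemma}

\begin{proof}
Define $d:\treo\to\tree$ and $e:\tree\to\treo$ by
\[
d\la n_1,\dots,n_l\ra=1^{n_1}\coc0\coc\cdots\coc1^{n_l}\coc0,
\qquad
e\la i_1,\dots,i_l\ra=\la0,i_1,\dots,0,i_l\ra.
\]
Both maps preserve and reflect $\tri$. Take a witness $(a_\eta)_{\eta\in\tree}$, and apply Fact \ref{fact:modeling} to $(a_{d(\eta)})_{\eta\in\treo}$ to obtain $(c_\eta)_{\eta\in\treo}$. Since $\sim_0$ preserves chains and antichains, (b) shows that $(c_{e(\eta)})_{\eta\in\tree}$ is again a witness.

To see that it is shiftable, let $\rho\tri\mu\tri\nu$ have images $\rho'\tri\mu'\tri\nu'$ under $e$. Define a partial map $g$ on $\treo$ by
\[
g(\xi)=\xi\ \text{ if }\rho'\ntrianglelefteq\xi,\qquad
g(\rho')=\mu',\qquad
g(\rho'\coc0\coc\tau)=\nu'\coc0\coc\tau\ \text{ for }\tau\in\treo.
\]
Its domain is closed under initial segments, hence under meets. On extensions of $\rho'\coc0$ it is a translation, and $\mu'$ lies strictly below the image of this translation. Moreover, if $\rho'\ntrianglelefteq\xi$, then $\xi$ has the same meet with, and the same $\tri$- and $\lex$-relations to, every extension of $\rho'$. Hence $g$ is an embedding for $\{\tri,\lex,\wedge\}$.

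The map $g$ fixes $e(\xi)$ for $\xi\perp\rho$, and sends $e(\rho)$ to $e(\mu)$. For nonempty $\tau\in\tree$ it sends $e(\rho\coc\tau)$ to $e(\nu\coc\tau)$, because $e(\tau)$ begins with $0$. Now apply (a).
\end{proof}

\section{Combinatorial properties of ATP}\label{sec:comb}

\subsection{Reduction to a single free variable}

One-variable theorems were proved for TP$_2$ by Chernikov \cite{Che}, for SOP$_2$ by Chernikov and Ramsey \cite{CR}, and for SOP$_1$ by Ramsey \cite{Ram}. We keep the overall plan of \cite{CR} and \cite{AKL}. Given a witness with free variables $x,y$, either one can give $y$ a constant value along the tree, or one finds a witness with free variables $y$.

The tree of translates $\rho_\eta$ in the next proof is adapted from the proof of \cite[Lemma 3.16]{AKL}. What is new is to apply it to a minimal finite set on which $y$ cannot be held constant. We delete a lowest node of this set and make many copies of the part above it. Although the set grows, its complexity drops, much as in the hydra game of Kirby and Paris \cite{KP}.

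\begin{lemma}\label{lem:main}
Let $\varphi(x,y;z)$ be a formula, with $x$ possibly empty. Let $(a_\eta)_{\eta\in\tree}$ be a shiftable tree such that $\{\varphi(x,y;a_\eta):\eta\in A\}$ is consistent for every antichain $A$. Then at least one of the following holds.
\begin{enumerate}
\item[(1)] There is $b$ such that $\{\varphi(x,b;a_\eta):\eta\in A\}$ is consistent for every antichain $A$.
\item[(2)] Some formula $\psi(y;w)$ has ATP.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $S\subseteq\tree$, put
\[
\theta_S(y)\ :=\ \bigwedge_{A\subseteq S\text{ an antichain}}\ \exists x\bigwedge_{\eta\in A}\varphi(x,y;a_\eta).
\]
This is the instance at $a_S$ of a formula that depends only on the partial order $(S,\tri)$. If $S\subseteq S'$, then $\theta_{S'}$ implies $\theta_S$. So if every $\theta_S$ is consistent, compactness gives (1).

Suppose that some $\theta_S$ is inconsistent. Let $h$ be the largest size of a chain in $S$, and let $m$ be the number of chains of size $h$ in $S$. Choose $S$ so that $(h,m)$ is lexicographically least. By hypothesis $S$ is not an antichain, so $h\ge2$. Let $\rho$ be the lowest node of a chain of size $h$ in $S$. No node of $S$ lies strictly below $\rho$, so
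\[
S=K\cup\{\rho\}\cup(\rho\coc F),
\]
where the nodes of $K$ are incomparable with $\rho$, and $F$ is a nonempty set of nonempty nodes. Every chain in $F$ has size less than $h$.

Fix $\sigma\in F$. For $\eta\in\tree$ and $i<2$, define
\[
\rho_\emptyset=\rho,\qquad \rho_{\eta\coc i}=\rho_\eta\coc\sigma\coc i,\qquad S_\eta=K\cup(\rho_\eta\coc F).
\]
Then $\eta\perp\nu$ implies $\rho_\eta\perp\rho_\nu$, and $\eta\trn\nu$ implies $\rho_\eta\coc\sigma\trn\rho_\nu$. The nodes of $K$ are incomparable with every extension of $\rho$. Hence the sets $S_\eta$ are all order-isomorphic, and the $\theta_{S_\eta}(y)$ are instances of a single formula $\psi(y;w)$. We show that these instances witness ATP.

\smallskip
\noindent\emph{Antichains are consistent.} Let $X\subseteq\tree$ be a finite antichain, and put $S'=\bigcup_{\eta\in X}S_\eta$. This set consists of $K$ and copies of $F$, with no comparabilities between different pieces. So every chain in $S'$ of size at least $h$ lies in $K$. Thus $S'$ has no chain of size greater than $h$. It also has fewer than $m$ chains of size $h$, since the chosen chain through $\rho$ is lost. By minimality $\theta_{S'}$ is consistent, and it implies $\theta_{S_\eta}$ for every $\eta\in X$.

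\smallskip
\noindent\emph{Comparable pairs are inconsistent.} Let $\eta\trn\nu$. Put $\mu=\rho_\eta\coc\sigma\in S_\eta$ and
\[
S''=K\cup\{\mu\}\cup(\rho_\nu\coc F).
\]
We have $\rho\tri\mu\tri\rho_\nu$. So the map $S\to S''$ that fixes $K$, sends $\rho$ to $\mu$, and sends $\rho\coc\tau$ to $\rho_\nu\coc\tau$ for $\tau\in F$ is an order isomorphism. By shiftability it preserves the type of the parameters. Therefore $\theta_{S''}$ is inconsistent.

An antichain of $S''$ that contains $\mu$ lies in $K\cup\{\mu\}\subseteq S_\eta$, and one that omits $\mu$ lies in $S_\nu$. Hence $\theta_{S_\eta}\wedge\theta_{S_\nu}$ implies $\theta_{S''}$, and so it is inconsistent. This proves (2).
\end{proof}

\begin{thm}[{\cite[Theorem 3.17]{AKL}}]\label{thm:main}
If $T$ has ATP, then some formula in a single free variable has ATP.
\end{thm}

\begin{proof}
Among the formulas with ATP, choose one with the least number $n$ of free variables. Conditions (i) and (ii) are incompatible when $n=0$, so $n\ge1$. Suppose that $n\ge2$, and write the formula as $\varphi(x,y;z)$ with $x$ and $y$ both nonempty. Take a shiftable witness $(a_\eta)_{\eta\in\tree}$ by Lemma \ref{lem:shift}, and apply Lemma \ref{lem:main}.

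Alternative (2) contradicts the minimality of $n$. In alternative (1), the formulas $\varphi(x,b;a_\eta)$ are consistent along antichains, and comparable pairs remain inconsistent. So $\varphi(x;y,z)$ has ATP, witnessed by $(b,a_\eta)_{\eta\in\tree}$. This again contradicts minimality.
\end{proof}

The theorem is often used together with closure under disjunction, which follows from shiftability alone.

\begin{prop}[{\cite[Lemma 3.18]{AKL}}]
If $\varphi(x;z)\vee\psi(x;z)$ has ATP, then so does $\varphi$ or $\psi$.
\end{prop}

\begin{proof}
Let $(a_\eta)_{\eta\in\tree}$ be a shiftable witness for the disjunction. Comparable pairs are inconsistent for both $\varphi$ and $\psi$. So if neither has ATP, there are finite antichains $A$ and $B$ for which $\{\varphi(x;a_\alpha):\alpha\in A\}$ and $\{\psi(x;a_\beta):\beta\in B\}$ are inconsistent. Let $c$ satisfy the disjunction along the antichain $\{\alpha\coc\beta:\alpha\in A,\ \beta\in B\}$.

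For $\alpha\in A$, Definition \ref{dfn:shift} with $\rho=\emptyset$ and $\mu=\nu=\alpha$ gives $(a_{\alpha\coc\beta})_{\beta\in B}\equiv(a_\beta)_{\beta\in B}$. Hence there is $\beta_\alpha\in B$ such that $\psi(c;a_{\alpha\coc\beta_\alpha})$ fails, and so $\varphi(c;a_{\alpha\coc\beta_\alpha})$ holds. Shifting the nodes $\alpha$ to $\alpha\coc\beta_\alpha$ one at a time, with $F=\emptyset$, gives $(a_{\alpha\coc\beta_\alpha})_{\alpha\in A}\equiv(a_\alpha)_{\alpha\in A}$. This contradicts the choice of $A$.
\end{proof}

\subsection{The $k$-antichain tree property}

In \cite{AKL}, the equivalence of $k$-ATP and ATP is proved separately, using the fattening and elongation operations of \cite{CR}. Here it is the case of Lemma \ref{lem:main} in which $x$ is empty.

\begin{cor}[{\cite[Lemma 3.20]{AKL}}]
For each $k\ge2$, $T$ has $k$-ATP if and only if $T$ has ATP.
\end{cor}

\begin{proof}
A witness of ATP is also a witness of $k$-ATP. Conversely, let $\varphi(y;z)$ have $k$-ATP, take a shiftable witness $(a_\eta)_{\eta\in\tree}$, and apply Lemma \ref{lem:main} with $x$ empty. Since singletons are antichains, a tuple $b$ as in (1) would satisfy every $\varphi(y;a_\eta)$. This is impossible on a chain of size $k$, so (2) holds.
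\end{proof}

\begin{thebibliography}{AKLL}

\bibitem[AK]{AK} J. Ahn and J. Kim, \emph{SOP$_1$, SOP$_2$, and antichain tree property}, arXiv:2003.10030.

\bibitem[AKL]{AKL} J. Ahn, J. Kim, and J. Lee, \emph{On the antichain tree property}, J. Math. Log. \textbf{23} (2023), no.~2; arXiv:2106.03779.

\bibitem[AKLL]{AKLL} J. Ahn, J. Kim, H. Lee, and J. Lee, \emph{Preservation of NATP}, arXiv:2209.08753.

\bibitem[Che]{Che} A. Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic \textbf{165} (2014), 695--723.

\bibitem[CR]{CR} A. Chernikov and N. Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. \textbf{16} (2016), no.~2, 1650009.

\bibitem[KK]{KK} E. Kaplan and C. Kesting, \emph{Generic derivations, differential largeness, and NTP$_2$}, arXiv:2508.13919.

\bibitem[KKS]{KKS} B. Kim, H.-J. Kim, and L. Scow, \emph{Tree indiscernibilities, revisited}, Arch. Math. Logic \textbf{53} (2014), 211--232.

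\bibitem[KP]{KP} L. Kirby and J. Paris, \emph{Accessible independence results for Peano arithmetic}, Bull. London Math. Soc. \textbf{14} (1982), 285--293.

\bibitem[Ram]{Ram} N. Ramsey, \emph{A note on NSOP$_1$ in one variable}, J. Symb. Log. \textbf{84} (2019), 388--392.

\bibitem[Sco]{Sco} L. Scow, \emph{Indiscernibles, EF-types, and Ramsey classes of trees}, Notre Dame J. Form. Log. \textbf{56} (2015), 429--447.

\bibitem[TT]{TT} K. Takeuchi and A. Tsuboi, \emph{On the existence of indiscernible trees}, Ann. Pure Appl. Logic \textbf{163} (2012), 1891--1902.

\end{thebibliography}

\end{document}
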